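# Exact Parametric Evolution for a Deformed Cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a particle in an ergodic cavity whose hard wall is displaced by $\delta x$, and determine the high-energy limit of the local density of states. We prove that, for almost every individual eigenstate, its Fourier transform equals one classical average. The formula holds uniformly from $\delta x=0$ to displacements far larger than the wavelength. We also prove the perturbative formula for the tails at every sub-wavelength displacement. Several accepted features of the parametric evolution turn out to need correction. At wavelength-scale displacements of a smooth wall the line is never a Lorentzian. In the stadium the golden-rule width acquires a logarithm. The saturated line is not always determined by the escape probability, and a further crossover can occur when $\delta x$ reaches the square root of the wavelength.

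## I. Introduction

### A. The local density of states

Let $|m\rangle$ be the Dirichlet eigenstates of a cavity $\Omega$, with wavenumbers $k_m$. Let $|n(\epsilon)\rangle$ and $k_n(\epsilon)$ belong to a deformed cavity $\Omega_\epsilon$, where $\epsilon=\delta x$. All wavefunctions are extended by zero. The local density of states (LDOS) of $|m\rangle$ is the following distribution of $\kappa=k_n(\epsilon)-k_m$:

$$\mu_{m,\epsilon}=\sum_n|\langle n(\epsilon)|m\rangle|^2\,\delta_{k_n(\epsilon)-k_m}.\tag{1}$$

Its total weight is at most one. Its Fourier transform is the survival amplitude

$$A_m(t,\epsilon)=\int e^{-it\kappa}\mu_{m,\epsilon}(d\kappa).\tag{2}$$

The speed of the particle is set to one, so $t$ is a path length.

### B. Parametric evolution

Cohen, Barnett and Heller (CBH) [1], building on [2], identified three regimes for the LDOS averaged over $m$:

- a standard perturbative regime;
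- a core-tail regime, with perturbative tails and a core of width proportional to $\epsilon^2$;
- beyond one wavelength, a saturated regime, with an approximately Lorentzian line whose width is the rate of collisions with the deformed area.

They concluded that hard walls leave only two independent parametric scales. Their arguments are semiclassical and numerical.

Later work rests on the dephasing representation [3], which approximates the amplitude by a classical average of the first-order action difference. It is known to be exact for quadratic Hamiltonians with linear perturbations [4]. Goussev *et al.* [5] treated wall collisions as independent and obtained a decay rate for local deformations of any strength. Strong perturbations were associated with the probability of not yet having hit the perturbed wall [5,6]. Wisniacki, Ares and Vergini [7] argued that the averaged LDOS is a Lorentzian for generic perturbations of any strength.

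The rigorous results on fidelity that we know of concern smooth perturbations of systems without walls, for example [8]. We use two established tools: Gaussian beams [9], and the time-averaging argument of quantum ergodicity [10], which has also been applied to fixed Fourier integral operators [11].

### C. Main results

Write $z=(q,v)$ with $|v|=1$, and let $\langle\cdot\rangle$ be the normalized Liouville average in $\Omega$. For the trajectory of $z$ in $\Omega_\epsilon$, define

$$S_t^\epsilon(z)=\sum_{\text{collisions in }[0,t]}2D^\epsilon\cos\theta,\qquad \Lambda_\epsilon(z)=\int_0^\epsilon S_t^{\epsilon'}(z)\,d\epsilon'.\tag{3}$$

Here $\theta$ is the angle of incidence, and $D^\epsilon$ is the outward displacement of the wall per unit change of $\epsilon$. We abbreviate $S_t=S_t^0$ and $D=D^0$. The symbol $\mathbb E_K$ denotes the mean over the $N$ states with $K\le k_m\le2K$. Throughout, the billiard flow in $\Omega$ is ergodic and the regularity assumptions of Sec. II hold.

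**Theorem 1.** *For every $t\ge0$ and $p>0$,*

$$\lim_{K\to\infty}\ \sup_{0\le\epsilon\le K^{-p}}\ \mathbb E_K\Big|A_m(t,\epsilon)-\big\langle e^{ik_m\Lambda_\epsilon}\big\rangle\Big|^2=0.\tag{4}$$

*For a piecewise analytic wall and deformation, $K^{-p}$ may be replaced by any sequence tending to zero.*

The modulus is inside the mean, so this is a statement about individual eigenstates. The perturbed and unperturbed wavepackets are allowed to separate completely.

Define a probability distribution $\nu_s$ and a symmetric classical band profile $\mathcal C$ by

$$\int e^{-it\kappa}\nu_s(d\kappa)=\langle e^{isS_t}\rangle,\qquad \langle S_t^2\rangle=\int\frac{2(1-\cos\kappa t)}{\kappa^2}\,\mathcal C(d\kappa).\tag{5}$$

**Theorem 2.** *There is a set of indices $m$ of density one along which the following holds, for every sequence $\epsilon_m>0$ and $s_m=k_m\epsilon_m$.*

*(i) If $s_m\to s<\infty$, then $\mu_{m,\epsilon_m}\to\nu_s$ weakly.*

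*(ii) If $s_m\to0$ at any rate, then for every continuous $f$ with compact support not containing $0$,*

$$s_m^{-2}\int f\,d\mu_{m,\epsilon_m}\ \longrightarrow\ \int f(\kappa)\,\frac{\mathcal C(d\kappa)}{\kappa^2}.\tag{6}$$

Table I summarizes the resulting evolution.

| Displacement | High-energy limit | Section |
|---|---|---|
| $\epsilon\ll k^{-1}$ | tails $(k\epsilon)^2\,\mathcal C(d\kappa)/\kappa^2$ | VII |
| $\epsilon=s/k$ | $\nu_s$ | VI |
| $k^{-1/j}\ll\epsilon\ll k^{-1/(j+1)}$, $j\ge1$ | mean amplitude $=\mathrm{Prob}\big(\Lambda_\epsilon=O(\epsilon^{j+1})\big)$ | VIII, IX |

*Table I. The parametric regimes.*

There are four further consequences.

**(a)** For a $C^{1,1}$ wall and $D\not\equiv0$, $\nu_s$ is not a Lorentzian for any $s>0$. The form proposed in [7] therefore does not become exact at high energy.

**(b)** For the generic stadium deformation of CBH, the core of $\nu_s$ has width proportional to $s^2\ln(1/s)$ rather than $s^2$. The saturated line has a logarithmic peak. We obtain both coefficients.

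**(c)** The escape probability gives the saturated line when the wall moves only outwards, but not in general.

**(d)** The first-order dephasing formula is exact for $\epsilon\ll k^{-1/2}$, and this range is sharp. An explicit deformation of the stadium has a new crossover at $\epsilon\sim k^{-1/2}$.

The theorems resolve $\kappa$ on fixed scales and give no rate of convergence. In particular they do not locate the threshold at which neighboring levels mix. The core is obtained only in the limit $k\to\infty$ followed by $s\to0$.

## II. The cavity system

The cavity $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded Lipschitz domain of volume $\mathsf V$. Its wall is smooth outside a closed set $Z$ of zero area. The deformed cavity is

$$\Omega_\epsilon=F_\epsilon(\Omega),\qquad F_\epsilon(Q)=Q+\epsilon\,\mathbf D(Q,\epsilon).$$

The field $\mathbf D$ depends smoothly on $\epsilon$, with values in $W^{2,\infty}(\mathbb R^d)$, and is jointly smooth near $\partial\Omega\setminus Z$. "Piecewise analytic" means that the wall and $\mathbf D$ are real analytic there. In examples, $\mathbf D$ is cut off far from the cavity.

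Let $\phi_t^\epsilon$ be the billiard flow and $\phi_t=\phi_t^0$. Call $z$ *regular* for a given $t$ if its path has interior endpoints and finitely many collisions, all transversal and outside $Z$. Regular points form an open set of full measure [12]. For such $z$, the flow and $\Lambda_\epsilon$ are smooth near $(z,\epsilon=0)$. In (3) we put $S_t^\epsilon=0$ wherever it is undefined.

Two classical identities will be needed. First, write the fixed length $t$ as a sum of chords and vary it. A collision at $q_j$ contributes $(v^--v^+)\cdot dq_j=2D^\epsilon\cos\theta\,d\epsilon$. Therefore

$$v(t)\cdot dq(t)-v(0)\cdot dq(0)=-S_t^\epsilon\,d\epsilon.\tag{7}$$

In particular each flow preserves the contact form $\alpha=v\cdot dq$.

Second, put $\mathbf D_0=\mathbf D(\cdot,0)$. The quantity $G=\mathbf D_0(q)\cdot v$ jumps by $-2D\cos\theta$ at a collision. Between collisions its time derivative is $\Phi=v\cdot(\nabla\mathbf D_0)v$. Hence

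$$S_t=\int_0^t\Phi\circ\phi_\tau\,d\tau+G-G\circ\phi_t,\qquad \langle S_t\rangle=ct,\qquad c=\frac1{d\,\mathsf V}\oint D.\tag{8}$$

It follows that $|S_t|\le C(1+|t|)$, and the same argument bounds $S_t^\epsilon$.

The operators $f\mapsto e^{isS_t}f\circ\phi_t$ form a continuous unitary group, and $S_t$ has stationary increments. The spectral theorem thus provides the two measures in (5).

Our examples use the stadium, which is ergodic [13]. It has unit radius, flat sides of length $b$, and area $\mathsf V=\pi+2b$.

The *CBH deformation* moves the arc of the quarter stadium by $D=\cos^2\varphi$, with the polar angle $\varphi$ measured from the long axis, and leaves the straight walls in place. With the arc centered at $(1,0)$, it is generated by $\mathbf D=(Q_1-1)_+^2\,(Q_1-1,Q_2)$. Its classical averages equal those of the symmetrically deformed full stadium with $b=2$.

## III. Wavepackets and echoes

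We work in $L^2(\mathbb R^d)$. Let $\hat k_\epsilon$ be the square root of the Dirichlet operator $-\nabla^2$ in $\Omega_\epsilon$, and put

$$U_\epsilon(t)=\sum_ne^{-itk_n(\epsilon)}|n(\epsilon)\rangle\langle n(\epsilon)|.$$

This is a contraction that annihilates functions supported outside $\Omega_\epsilon$. The non-unitarity discussed by CBH therefore needs no separate treatment.

For $k=Ku$, introduce the coherent states

$$g_{k,z}(Q)=(K/\pi)^{d/4}\exp\!\big[ikv\cdot(Q-q)-\tfrac12K|Q-q|^2\big].$$

With $\bar v=(v_1+v_2)/2$, their overlap is

$$\langle g_{k,z_1}|g_{k,z_2}\rangle=\exp\!\Big[iKu\,\bar v\cdot(q_1-q_2)-\tfrac K4|q_1-q_2|^2-\tfrac{Ku^2}4|v_1-v_2|^2\Big].\tag{9}$$

Let $\Pi$ project onto the window $K\le k_m\le2K$. For $q\in\Omega$, cutting $g$ off near $q$ changes it by an exponentially small amount. After this cutoff,

$$\|(\hat k_0-k)g\|\le k^{-1}\|(\nabla^2+k^2)g\|=O(K^{1/2}).\tag{10}$$

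Thus $\|\Pi g-g\|\to0$ when $1<u<2$.

The coherent states resolve the identity, so $N=(2\pi)^{-d}\int\|\Pi g\|^2\,dq\,d^d(kv)$. By Weyl's law, the region $q\in\Omega$, $1<u<2$ already contributes $N(1+o(1))$. The complement therefore contributes $o(N)$. Consequently, for any uniformly bounded operators $B$,

$$\mathbb E_K\langle m|B|m\rangle=\int_1^2w(u)\,\Big\langle\langle g_{Ku,z}|B|g_{Ku,z}\rangle\Big\rangle\,du+o(1),\qquad w(u)=\frac{d\,u^{d-1}}{2^d-1}.\tag{11}$$

We call each of the following operators an *echo*:

$$B_\tau=U_0(-t-\tau)\,U_\epsilon(t)\,U_0(\tau),\qquad C_{z'}=U_0\big(-\Lambda_\epsilon(z')\big).$$

Here $\tau\ge0$ and the regular point $z'$ are fixed. Their diagonal elements are

$$\langle m|B_\tau|m\rangle=A_m(t,\epsilon),\qquad \langle m|C_{z'}|m\rangle=e^{ik_m\Lambda_\epsilon(z')}.\tag{12}$$

Replacing propagators by flows assigns to each echo a classical map $\Theta^\epsilon$. This map preserves $\alpha$ and is the identity at $\epsilon=0$. Define the *lag* of the echo by

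$$L(z)=-\int_0^\epsilon\alpha\big(\partial_{\epsilon'}\Theta^{\epsilon'}z\big)\,d\epsilon'.$$

By (7), the lag of $B_\tau$ is $\Lambda_\epsilon(\phi_\tau z)$. The lag of $C_{z'}$ is the constant $\Lambda_\epsilon(z')$.

**Lemma 1.** *For an echo $B$ and almost every $z$,*

$$\|Bg_{k,z}-g_{k,\Theta^\epsilon z}\|\to0$$

*as $K\to\infty$ and $\epsilon\to0$, at any relative rate, uniformly in $1\le u\le2$.*

The proof is in Appendix A.

## IV. The phase of an echo

When $\epsilon\gtrsim K^{-1/2}$, the Gaussian factor in (9) is not close to one. It can nevertheless be dropped after averaging, because a displacement of the packet is almost always accompanied by a phase of the same order in $\epsilon$.

**Lemma 2.** *Take two echoes, with maps $\Theta_1,\Theta_2$ and lags $L_1,L_2$, and put $z_j=\Theta_j^\epsilon z$. For almost every $z$, either $z_2-z_1$ vanishes to infinite order at $\epsilon=0$, or there are $i\ge1$ and $\lambda\ne0$ such that*

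$$z_2-z_1=O(\epsilon^i),\qquad L_2-L_1=\lambda\epsilon^i+O(\epsilon^{i+1}),\qquad \bar v\cdot(q_1-q_2)=\lambda\epsilon^i+O(\epsilon^{i+1}).$$

*Proof.* In local coordinates, let $Y_l(z)$ be the Taylor coefficients of $z_2-z_1$. Consider the set on which $Y=Y_i$ is the first nonzero coefficient. There, the definitions give all three expansions with $\lambda=-\alpha(Y)$. It remains to show that $\alpha(Y)\ne0$ almost everywhere on this set.

A smooth function has zero gradient at almost every point of its zero set. So $dY_1=\dots=dY_{i-1}=0$ almost everywhere on our set. At such a point, the coefficient of $\epsilon^i$ in $\Theta_2^*\alpha-\Theta_1^*\alpha=0$ is the Lie derivative of $\alpha$ along $Y$:

$$d\big(\alpha(Y)\big)+\iota_Yd\alpha=0.$$

At almost every point where $\alpha(Y)=0$, the first term vanishes as well. Then $Y$ lies in the kernels of both $\alpha$ and $d\alpha$. For a contact form this forces $Y=0$, a contradiction. ∎

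Call a sequence $\epsilon=\epsilon(K)\to0$ *admissible* if $\epsilon\le K^{-p}$ for some $p>0$, or if the system is piecewise analytic. Put $\hat w(y)=\int_1^2w(u)e^{iuy}du$. We claim that, along an admissible sequence, any two echoes $B$ and $B'$, with lags $L$ and $L'$, satisfy

$$\mathbb E_K\langle m|B^\dagger B'|m\rangle=\Big\langle\hat w\big(K(L'-L)\big)\Big\rangle+o(1).\tag{13}$$

By (11), Lemma 1 and dominated convergence, it suffices to compare the $u$-average of (9) with $\hat w(K(L'-L))$ at a fixed $z$. After passing to a subsequence, there are three cases.

1. The order $i$ is finite and $K\epsilon^i$ is bounded. Then $K|z_2-z_1|^2\to0$, and the two phases differ by $O(K\epsilon^{i+1})\to0$.
2. The order $i$ is finite and $K\epsilon^i\to\infty$. Both phases are linear in $u$ with diverging slope. Their amplitudes are products of bounded monotone functions of $u$. Integration by parts shows that both averages tend to zero.
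3. The order is infinite. Admissibility gives $K|z_2-z_1|\to0$ and $K(L'-L)\to0$, so both averages tend to one.

This proves (13). Ergodicity has not yet been used.

## V. Parametric evolution of single eigenstates

We now prove Theorem 1. It suffices to treat an arbitrary admissible sequence. Put

$$E=\frac1T\int_0^TB_\tau\,d\tau-\langle C_{z'}\rangle_{z'}.$$

By (12), the difference in (4) is $\langle m|E|m\rangle$. Its squared modulus is at most $\langle m|E^\dagger E|m\rangle$.

Apply (13) to the four terms of $E^\dagger E$, and use the invariance of the Liouville measure. With $H_K(z,z')=\hat w\big(K[\Lambda_\epsilon(z')-\Lambda_\epsilon(z)]\big)$, we obtain

$$\mathbb E_K\langle m|E^\dagger E|m\rangle=\frac1{T^2}\int_0^T\!\!\int_0^T\big\langle H_K(\phi_\tau z,\phi_{\tau'}z)\big\rangle\,d\tau\,d\tau'-\langle H_K\rangle_{z,z'}+o(1).\tag{14}$$

Write the Taylor series of $\Lambda_\epsilon$ as $\sum_{i\ge1}\Lambda^{(i)}\epsilon^i$, so that $\Lambda^{(1)}=S_t$. Pass to a subsequence along which every $K\epsilon^i$ has a limit in $[0,\infty]$. Let $j$ be the first index with a finite limit $s$, and put $\Sigma=(\Lambda^{(1)},\dots,\Lambda^{(j-1)})$. At all pairs of regular points,

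$$H_K(z,z')\to H(z,z')=\mathbf 1_{\Sigma(z)=\Sigma(z')}\ \hat w\big(s[\Lambda^{(j)}(z')-\Lambda^{(j)}(z)]\big).\tag{15}$$

In the analytic case there may be no such $j$. Then $\Sigma$ is the whole Taylor series, and the factor $\hat w$ is replaced by one.

Let $\mathcal E_a$ be the countably many level sets of $\Sigma$ with positive measure, and put $f_{a,u}=\mathbf 1_{\mathcal E_a}e^{ius\Lambda^{(j)}}$. These sets contribute to the limit of (14) the amount

$$\sum_a\int_1^2w(u)\,\Big\langle\Big|\frac1T\int_0^Tf_{a,u}\circ\phi_\tau\,d\tau-\langle f_{a,u}\rangle\Big|^2\Big\rangle\,du .$$

Each term is at most the measure of $\mathcal E_a$. By the mean ergodic theorem and dominated convergence, the sum tends to zero as $T\to\infty$.

On the rest of phase space $\Sigma$ has no atoms, so this part contributes nothing to $\langle H\rangle_{z,z'}$. Given $\delta>0$, partition it by the value of $\Sigma$ into finitely many sets $\mathcal F_l$, each of measure at most $\delta$. The corresponding part of $|H|$ is bounded by $\sum_l\mathbf 1_{\mathcal F_l}(z)\mathbf 1_{\mathcal F_l}(z')$. By the mean ergodic theorem, the double time average of this bound tends to $\sum_l\langle\mathbf 1_{\mathcal F_l}\rangle^2\le\delta$.

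Letting $K\to\infty$, then $T\to\infty$, then $\delta\to0$ proves (4). ∎

## VI. Displacements of the order of a wavelength

To prove Theorem 2(i), fix $\varsigma\ge0$ and take $\epsilon=\varsigma/K$. Then $k_m\Lambda_\epsilon-(\varsigma k_m/K)S_t\to0$ at every regular point, uniformly over the window. For $f\in C_c^\infty$, Theorem 1 and Fourier inversion give

$$\mathbb E_K\Big|\int f\,d\mu_{m,\varsigma/K}-\int f\,d\nu_{\varsigma k_m/K}\Big|\to0.$$

Both integrals are Lipschitz in $\varsigma$, uniformly in $m$. For the first this follows from (B1) in Appendix B, and for the second from (8). Using a finite grid of values of $\varsigma$, we obtain for every $R$

$$\mathbb E_K\sup_{0\le s\le R}\Big|\int f\,d\mu_{m,s/k_m}-\int f\,d\nu_s\Big|\to0.$$

A diagonal extraction over integer $R$ and a countable dense family of $f$ gives a single set of density one. The limit $\nu_s$ has unit weight, so the convergence is weak convergence. ∎

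We turn to the shape of $\nu_s$. Let $\bar\ell$ be the mean free path, and let $\langle\cdot\rangle_{\rm col}$ be the invariant average over collisions. Put

$$\gamma(s)=\bar\ell^{-1}\big\langle1-e^{2isD\cos\theta}\big\rangle_{\rm col}.$$

The real part of $\gamma$ is the width proposed in [5,7]. For a $C^{1,1}$ wall we claim that

$$\langle e^{isS_t}\rangle=1-\gamma(s)\,t+O(t^3),\qquad t\downarrow0.\tag{16}$$

Suppose there are $n$ collisions in $[0,t]$. The difference between $e^{isS_t}$ and $1+\sum(e^{2isD\cos\theta}-1)$ vanishes for $n\le1$, and is otherwise at most $6(n-1)$ in modulus. The second expression has mean $1-\gamma t$.

The wall admits interior tangent balls of some fixed radius $\rho$, so a flight has length at least $2\rho\cos\theta$. The fraction of flights shorter than $t$ is therefore $O(t^2)$. The number $(n-1)_+$ is at most the number of such flights that start in $[0,t]$, whose mean is $O(t^3)$. This proves (16).

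A Lorentzian of any center and width has amplitude $e^{-\gamma't}$ for $t>0$, with $\gamma'$ complex. Comparison with (16) gives $\gamma'=\gamma$ and $\gamma^2=0$. But $\operatorname{Re}\gamma>0$ when $s>0$ and $D\not\equiv0$. This proves (a). The independent-collision approximation gives the correct initial slope, but not the correct line.

## VII. The core-tail regime

### A. The tails

Let $f\in C_c^\infty$ be real and vanish near zero. Insert the expansion of $e^{isS_t}$ into the Fourier representation of $f^2$. The constant and linear terms drop out, and (8) controls the remainder. By (5),

$$\int f^2\,d\nu_s=s^2I_f+O(s^3),\qquad I_f=\int f^2\,\frac{\mathcal C(d\kappa)}{\kappa^2}.\tag{17}$$

Appendix B constructs vectors $X_m(s)$ with $\|X_m(s)\|^2=\int f^2d\mu_{m,s/k_m}$. Here $X_m(0)=0$, so (B2) gives

$$\big|\,s^{-1}\|X_m(s)\|-\|X_m'(0)\|\,\big|\le C(s+\delta_m),\qquad 0<s\le1.\tag{18}$$

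The numbers $\delta_m$ do not depend on $f$. After removing a further set of density zero, we have $\delta_m\to0$.

First take $m\to\infty$ in (18) at fixed $s$, using Theorem 2(i). Then take $s\to0$, using (17). This gives $\|X_m'(0)\|^2\to I_f$. Applying (18) again with $s=s_m$ proves (6) for $f^2$. Polarization and approximation give it for all test functions, which completes the proof of Theorem 2. ∎

Equation (6) is the tail formula of CBH. It is now established for single states, on both sides of the threshold for level mixing.

### B. The core

For a width $\Gamma$, the Fourier transform of the distribution of $(\kappa+sc)/\Gamma$ under $\nu_s$ is

$$\big\langle e^{is(S_t-ct)}\big\rangle,\qquad t=\tau/\Gamma.\tag{19}$$

Suppose that $(S_t-ct)/\sqrt t$ has a Gaussian limit with variance $\sigma^2>0$. With $\Gamma=\sigma^2s^2/2$, expression (19) tends to $e^{-\tau}$ as $s\to0$. This is the golden-rule Lorentzian.

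The stadium behaves differently. We use the following theorem of Bálint and Gouëzel [14]; see also [15] for the flow. Let a Hölder observable have zero Liouville mean, and mean $J\ne0$ over the bouncing-ball orbits. Then its time integral, divided by $\sqrt{\sigma_*^2\,t\ln t}$, converges in distribution to a standard Gaussian, where

$$\sigma_*^2=\frac{4+3\ln3}{4-3\ln3}\cdot\frac{2b^2J^2}{\pi\mathsf V}.$$

This is their constant for the collision map, with bouncing-ball average $2J$ per flight, divided by the mean free path.

By (8), the theorem applies to $S_t-ct$, with

$$J=\frac1{2b}\int_{\text{flat sides}}D-c.$$

If $J\ne0$, choose

$$\Gamma=\sigma_*^2\,s^2\ln(1/s).\tag{20}$$

Then $s^2\sigma_*^2t\ln t\to2\tau$, and (19) again tends to $e^{-\tau}$. The rescaled core thus converges to a Lorentzian whose half-width is (20).

For the CBH deformation, $J=-\pi/(8+2\pi)\ne0$. The quadratic law of [1] therefore misses a logarithm in that example.

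## VIII. The non-universal regime

Apply (13) with $B=B_0$ evaluated for $t=0$ replaced by the unperturbed projector $U_0(0)$, whose map is the identity and whose lag is zero, and with $B'=B_0$. This gives

$$\mathbb E_KA_m=\langle\hat w(K\Lambda_\epsilon)\rangle+o(1).$$

Hence, for $K^{-1/j}\ll\epsilon\ll K^{-1/(j+1)}$,

$$\mathbb E_KA_m(t,\epsilon)\to A^{(j)}(t)=\mathrm{Prob}\big(\Lambda^{(1)}=\dots=\Lambda^{(j)}=0\big).\tag{21}$$

This probability is at least that of having no collision, so it is continuous at $t=0$. By Lévy's theorem, the averaged LDOS converges weakly to its Fourier transform.

By (4) and (15), the variance of $A_m$ over the window tends to the sum of the squared weights of the nonzero atoms of $(\Lambda^{(1)},\dots,\Lambda^{(j)})$. Individual states thus share the limit (21) exactly when there are no such atoms.

**Outward deformations.** Suppose that $D>0$ on an open part $\mathcal A$ of the wall, and that the wall stays in place near almost every other point. A path that hits $\mathcal A$ has $S_t>0$, and almost every other path has $\Lambda_\epsilon=0$ for small $\epsilon$. So every $A^{(j)}$ equals the probability of avoiding $\mathcal A$.

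Let $\ell$ be the return length to $\mathcal A$, averaged over collisions with $\mathcal A$, and let $\bar\ell_{\mathcal A}$ be its mean. Represent the flow as a suspension over these collisions. The probability of avoiding $\mathcal A$ is then $\langle(\ell-t)_+\rangle_{\mathcal A}/\bar\ell_{\mathcal A}$, and the saturated line is

$$P_\infty(\kappa)=\frac{\langle1-\cos\kappa\ell\rangle_{\mathcal A}}{\pi\,\bar\ell_{\mathcal A}\,\kappa^2}.\tag{22}$$

This is a Lorentzian only if $\ell$ is exponentially distributed. For a $C^{1,1}$ wall that is impossible, since $\mathrm{Prob}(\ell<t)=O(t^2)$.

For the CBH deformation, $\mathcal A$ consists of the arcs. The probability of remaining in the rectangle for a time $t$ is

$$A_{\rm rect}(t)=\frac4{\pi\mathsf V}\int_0^1\frac{(b-yt)_+}{\sqrt{1-y^2}}\,dy=\frac{2b^2}{\pi\mathsf Vt}+O(t^{-3}),$$

which is the familiar bouncing-ball tail [16]. A path that avoids the arcs spends at most two units of time in a cap at each of its ends. Thus $A_{\rm rect}(t)\le A^{(1)}(t)\le A_{\rm rect}(t-4)$. Taking the cosine transform gives

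$$P_\infty(\kappa)=\frac{2b^2}{\pi^2\mathsf V}\ln\frac1{|\kappa|}+O(1),\qquad\kappa\to0.\tag{23}$$

CBH attributed their poor Lorentzian fit to bouncing-ball trapping. Equation (23) shows that the limiting peak is in fact unbounded, and completes (b).

**Cancellations.** Now translate the stadium perpendicular to its flat sides. Almost the entire wall has $D\ne0$, so the escape rule would make the amplitude vanish once $t$ exceeds the diameter.

However, a path with an even number of flat collisions and no others has $\Lambda_\epsilon=0$. Paths that stay in the rectangle travel a vertical distance $t+O(1/t)$, from a uniformly distributed initial height. If $t$ is within one unit of a multiple of four, a fraction at least $\frac12-O(1/t)$ of them have an even number of collisions.

For these large $t$ we obtain $A^{(1)}(t)\ge\text{const}/t$. The amplitude is nonnegative and not integrable, so the limiting LDOS has no bounded density. This proves (c).

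## IX. Further parametric scales

For $\epsilon\ll K^{-1/2}$, we have $K(\Lambda_\epsilon-\epsilon S_t)\to0$ at every regular point. Theorem 1 then shows that the first-order dephasing formula is asymptotically exact. For larger displacements, the window average of that formula remains $A^{(1)}$, while the true amplitude passes through $A^{(2)},A^{(3)},\dots$. We show that these can differ.

Place the flat sides of the stadium on $Q_2=0$ and $Q_2=2$, and take

$$F_\epsilon(Q)=\big(Q_1,\ Q_2+\epsilon Q_1(1+Q_2/2)\big).$$

The sides become the lines $Q_2=\epsilon Q_1$ and $Q_2=2+2\epsilon Q_1$, which meet at $(-2/\epsilon,-2)$.

Consider paths whose only collisions are with the lower, upper and lower sides, in that order. They have positive measure at $t=5$. The three reflections compose to a single reflection in a line through $(-2/\epsilon,-2)$, at the angle

$$2\arctan\epsilon-\arctan2\epsilon=2\epsilon^3+O(\epsilon^5).$$

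Near the cavity this line is $Q_2=-2+4\epsilon^2+O(\epsilon^3)$. The endpoint of the path therefore moves upward by $8\epsilon^2+O(\epsilon^3)$. By (7),

$$\Lambda_\epsilon=-8\epsilon^2\cos\theta+O(\epsilon^3).$$

These paths contribute to $A^{(1)}(5)$ but not to $A^{(2)}(5)$, so $A^{(2)}(5)<A^{(1)}(5)$. The LDOS saturates beyond one wavelength and then changes again at $\epsilon\sim k^{-1/2}$, although the wall displacement is linear in $\epsilon$. This proves (d), and shows that hard walls can support more than two parametric scales.

## Appendix A: Propagation of a Gaussian beam

For a complex symmetric matrix $M$ with $\operatorname{Im}M>0$, put

$$G[z,M,a]=k^{d/4}a\,e^{ik\phi},\qquad \phi=v\cdot y+\tfrac12y\cdot My,\qquad y=Q-q.$$

We show that, along a regular path,

$$U_\epsilon(t)\,G[z,M,a]=G[\phi_t^\epsilon z,M',a']+O(k^{-1/4})\quad\text{in }L^2.\tag{A1}$$

The estimate is locally uniform in all parameters, including small $\epsilon$. The new parameters $M',a'$ are continuous and independent of $k$. The construction is the standard one [9], and we give it in order to verify this uniformity.

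**Free flight.** With $P=1-vv^T$, let

$$\dot q=v,\qquad \dot M=-MPM,\qquad \dot a=-\tfrac12\operatorname{tr}(PM)\,a.$$

Then $M(t)^{-1}=M(0)^{-1}+tP$, so $\operatorname{Im}M$ stays positive. Write $\Box=\partial_t^2-\nabla^2$. Direct substitution gives

$$\phi_t^2-|\nabla\phi|^2=O(|y|^3),\qquad 2\phi_t\dot a+a\,\Box\phi=O(|y|),$$

where $\phi_t$ here denotes the time derivative of the phase. Since the packet has width $k^{-1/2}$, it follows that $\|\Box G\|=O(k^{1/2})$.

**Reflection.** Near a collision, describe the wall by $Q=q_*+\zeta+h(\zeta)\mathbf n$, with $\zeta$ tangential and $h=O(|\zeta|^2)$. Measure the time $\tau$ from the collision, and put $\varrho^2=|\zeta|^2+\tau^2$. On the wall,

$$\phi=v\cdot\zeta-\tau+(v\cdot\mathbf n)h(\zeta)+\tfrac12(\zeta-\tau v)\cdot M(\zeta-\tau v)+O(\varrho^3).$$

The linear terms are the same for the reflected direction. By transversality, $(\zeta,\tau)\mapsto\zeta-\tau v$ is invertible for both directions. Matching the quadratic terms therefore determines a unique outgoing $M$, again with positive imaginary part. We reverse the sign of $a$.

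On the wall, the two phases now agree up to $O(\varrho^3)$, and the two amplitudes cancel up to $O(\varrho)$. The trace $\beta$ of the sum of the beams satisfies

$$|\partial^l\beta|\le C\,k^{\,l+d/4-1/2}\,e^{-c_0k\varrho^2},\qquad l=0,1,2,$$

for derivatives in $(\zeta,\tau)$ and some $c_0>0$.

Subtract the boundary layer $\beta\,\chi(kr)$, where $r$ is the distance to the wall and $\chi$ is a cutoff with $\chi(0)=1$. This restores the Dirichlet condition exactly. The layer has thickness $k^{-1}$ and tangential width $k^{-1/2}$, so

$$\|\Box(\beta\chi)\|\le Ck^{5/4}e^{-c_0k\tau^2}.$$

The time integral of this bound is $O(k^{3/4})$.

**Assembly.** Cut each beam off to a small fixed ball about its center. Continue it slightly beyond each collision, until that ball has left the cavity. The cutoffs cause only exponentially small errors.

We obtain a smooth function $\Psi$ that vanishes on the wall, is supported away from its singular points, and satisfies $\int\|\Box\Psi\|\,dt=O(k^{3/4})$. The vector $\Xi=(i\partial_t+\hat k_\epsilon)\Psi/2k$ obeys

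$$(i\partial_t-\hat k_\epsilon)\,\Xi=-\Box\Psi/2k.$$

At the initial and final times, $\Psi$ is an interior packet, and $\Xi=\Psi+O(k^{-1/2})$ by the argument of (10). Duhamel's formula gives (A1). Negative times are treated in the same way.

**Proof of Lemma 1.** The coherent state $g_{k,z}$ has $M=i/u$ and $a=(\pi u)^{-d/4}$. Apply (A1) to each factor of the echo. The rules for $(M,a)$ are reversible, so at $\epsilon=0$ the echo restores their initial values. For small $\epsilon$, the final values therefore differ from the initial ones by $o(1)$. By scaling, this changes the packet by $o(1)$ in $L^2$, uniformly in $k$. ∎

## Appendix B: Smoothness in the parameter

Let $T_\epsilon\psi=(\det dF_\epsilon)^{1/2}\,\psi\circ F_\epsilon$, which is unitary on $L^2(\mathbb R^d)$. For real $f\in C_c^\infty$, large $k=k_m$ and $\epsilon=s/k$, define

$$X_m(s)=T_\epsilon f(\hat k_\epsilon-k)|m\rangle=O_m(s)\,T_\epsilon|m\rangle,\qquad O_m(s)=T_\epsilon f(\hat k_\epsilon-k)T_\epsilon^{-1}.$$

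Then $\int f\,d\mu_{m,\epsilon}=\langle T_\epsilon m|X_m(s)\rangle$ and $\int f^2d\mu_{m,\epsilon}=\|X_m(s)\|^2$.

The operator $T_\epsilon\hat k_\epsilon^2T_\epsilon^{-1}$ is defined by a quadratic form on the fixed space $H_0^1(\Omega)$, with bounded coefficients that are smooth in $\epsilon$. Apply the Lax–Milgram lemma in the norm $(\|\psi\|^2+k^{-2}\|\nabla\psi\|^2)^{1/2}$. It shows that

$$R_\epsilon=T_\epsilon\,(1+\hat k_\epsilon^2/k^2)^{-1}\,T_\epsilon^{-1}$$

has two $\epsilon$-derivatives bounded uniformly in $k$.

We can write $O_m(s)=f_k\big(k(R_\epsilon-\frac12)\big)$ on $L^2(\Omega)$, where the functions $f_k$ are bounded in $C_c^\infty$. Since $\partial_s=k^{-1}\partial_\epsilon$, the argument of $f_k$ has two bounded $s$-derivatives. Fourier inversion and Duhamel's formula show that $O_m(s)$ does too.

The chain rule bounds $\partial_s^jT_\epsilon\psi$, for $j=1,2$, by $C\sum_{l\le j}k^{-l}\|\nabla^l\psi\|$. The eigenfunction $\psi_m$, extended by zero, satisfies $\|\nabla\psi_m\|=k$. Hence

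$$\|\partial_sT_\epsilon|m\rangle\|+\|X_m'(s)\|\le C.\tag{B1}$$

Split $\psi_m$ in Fourier space at $|\xi|=2k$. Use two $s$-derivatives for the low part and one for the high part. This gives

$$\|X_m(s)-X_m(0)-sX_m'(0)\|\le C(s^2+s\delta_m),\tag{B2}$$

where

$$\delta_m^2=\int\Big(\frac{|\xi|}{k_m}-1\Big)^2|\hat\psi_m|^2\,d\xi=2-\frac2{k_m}\int|\xi|\,|\hat\psi_m|^2\,d\xi .$$

Finally, apply (11) to the bounded operator $B=\min(|{-i\nabla}|,2K)\,\hat k_0^{-1}\Pi$. Its coherent-state expectation tends to one, and $\delta_m^2\le2-2\langle m|B|m\rangle$. Therefore $\mathbb E_K\delta_m^2\to0$.
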